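\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\Hr}{H^1_r(\RT)}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf A compact attractor for the\\ Schr\"odinger-Maxwell equations\\ with a general nonlinear term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every radial solution of the time dependent nonlinear Schr\"odinger-Maxwell equations in $\RT$ which is bounded in $H^1$ splits, for large times, into a modified free wave and a remainder converging in $H^1$ to a compact set of bound states. The coupling constant and the size of the data are arbitrary. For saturating nonlinearities, one compact set serves for all radial solutions.
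\end{abstract}

\section{Introduction}

The electrostatic Schr\"odinger-Maxwell equations
\begin{equation}\label{SM}\tag{${\cal SM}$}
\left\{
\begin{array}{ll}
i\partial_t\psi+\Delta\psi-q\phi\psi+f(\psi)=0&\hbox{in }\R\times\RT,\\
-\Delta\phi=q|\psi|^2&\hbox{in }\R\times\RT,
\end{array}
\right.
\end{equation}
where $q>0$ and $f(z)=f(|z|)z/|z|$, describe a charged matter field coupled with its own electric field (see \cite{BF}).

Most of the work on \eqref{SM} concerns standing waves $e^{imt}u(x)$, whose profiles solve $-\Delta u+q\phi u=g(u)$ with $g(s)=f(s)-ms$. Powers are treated in \cite{Ru}. Azzollini, d'Avenia and Pomponio \cite{ADP} found a positive radial profile for small $q$ whenever $g$ satisfies the conditions of Berestycki and Lions \cite{BL}.

These solutions matter because bound states and radiation are expected to account for the whole large time dynamics. Much less is known about this. For $f=0$ there are no bound states, and modified scattering holds for data in weighted spaces: see \cite{HN} for small data and the recent paper of Xie \cite{X} for large data. For mass supercritical powers, Bellazzini, Jeanjean and Luo \cite{BJL} proved global existence below the ground state level and instability of the ground states. For the Hartree atom, Lenzmann and Lewin \cite{LL} bounded, in time average, the charge which stays in a bounded region.

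The question is difficult also without the Coulomb term. Its weak form, in which a bound state means a solution with compact orbit, is Soffer's ``petite conjecture'' \cite{So}. Tao \cite{T2} proved it in dimension $N\ge5$ (see also \cite{SW}), and in \cite{T3} he obtained an attractor independent of the size of the data for a defocusing equation with potential and $N\ge11$. In dimension three, Tao \cite{T1} and Liu and Soffer \cite{LS} separated the radiation from a remainder which is only weakly localized: its mass is allowed to spread to infinity at a sublinear rate.

Here we prove the weak form of the conjecture for radial solutions of \eqref{SM}, in dimension three and in the energy space. Set $F(s)=\int_0^sf$ and $H(s)=f(s)s-2F(s)$. Our hypotheses are
\begin{itemize}
\item[({\bf f1})] $f\in C^1([0,\infty),\R)$, $f(0)=0$ and $|f'(s)|\le C(s^2+s^{p-1})$ for some $3\le p<5$;
\item[({\bf f2})] $H(s)\le Cs^2$ for all $s\ge0$.
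\end{itemize}
For $v\in H^1(\RT)$ let $\phi_v=\frac{q}{4\pi|x|}*|v|^2$ and $D(v)=q\int\phi_v|v|^2$. The energy and the virial functional are
\begin{align*}
E(v)&=\frac12\|\n v\|_2^2+\frac14D(v)-\int_\RT F(|v|),\\
\V(v)&=\|\n v\|_2^2+\frac14D(v)-\frac32\int_\RT H(|v|).
\end{align*}
We call $v\in\Hr$ a \emph{bound state} if the solution with datum $v$ exists for all $t\in\R$ and its orbit is relatively compact in $\Hr$. The set of bound states, including $0$, is denoted by $\A$.

Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm({\bf f1})} and $q>0$. Let $\psi\in C([0,\infty),\Hr)$ be a solution of \eqref{SM} bounded in $H^1(\RT)$, and set $\Theta(t,k)=q\int_1^t\phi(\tau,2\tau k)\,d\tau$ for $k\ge0$. Then there exist $\psi_+\in\Hr$ and a compact set $\K\subset\A$, invariant under the flow, such that
\[
\psi(t)=e^{it\Delta-i\Theta(t,\sqrt{-\Delta})}\psi_++u(t),\qquad
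\lim_{t\to\infty}\operatorname{dist}_{H^1}(u(t),\K)=0 .
\]
Every $v\in\K$ satisfies
\[
\|v\|_2^2=\|\psi(0)\|_2^2-\|\psi_+\|_2^2,\qquad E(v)=E(\psi(0))-\tfrac12\|\n\psi_+\|_2^2 .
\]
\end{theorem}

\begin{theorem}\label{global}
Assume {\rm({\bf f1-2})} and $q>0$. Then every radial $H^1$ solution is global and bounded, so that Theorem \ref{main} applies to it. Moreover:
\begin{itemize}
\item[i)] $\A$ is compact in $\Hr$ and $0$ is an isolated point of $\A$;
\item[ii)] $\|v\|_2^2\le Cq^{-4}$ for all $v\in\A$, with $C$ depending only on $f$;
\item[iii)] if $q>\frac32\sup_{s>0}H(s)/s^3$, then $\A=\{0\}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $f(s)=s^p$ with $3\le p<5$, and let
\[
\gamma(M)=\inf\{E(v): v\in H^1(\RT),\ \|v\|_2^2=M,\ \V(v)=0\}.
\]
If $\psi(0)\in\Hr$, $\V(\psi(0))>0$ and $E(\psi(0))<\gamma(\|\psi(0)\|_2^2)$, then Theorem \ref{main} applies with $\K=\{0\}$.
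\end{corollary}

We add a few comments.
\begin{itemize}
\item No sign, monotonicity or spectral condition is imposed on $f$. Hypothesis ({\bf f1}) covers the focusing cubic term, and ({\bf f1-2}) cover $s^3/(1+s^2)$ and $s^3-s^p$ with $3<p<5$.
\item If $F$ is positive somewhere, then $f(s)-ms$ satisfies the Berestycki-Lions conditions for small $m>0$. Hence $\A\ne\{0\}$ for small $q$, by \cite{ADP}. Under ({\bf f2}) the supremum in iii) is finite, so for large $q$ every radial solution scatters.
\item By ii), the charge which is not radiated is bounded independently of the initial charge.
\item We do not prove that $\K$ consists of standing wave profiles, as the full soliton resolution conjecture predicts. Radial symmetry and the cubic vanishing of $f$ at the origin are both used in the proof.
\end{itemize}

The main difficulty is to exclude that some mass remains in the region $1\ll|x|\ll t$. Coulomb repulsion should expel a particle from distance $r$ in time $r^{3/2}$, but Morawetz estimates do not detect this, because a tiny amount of fast radiation carries more momentum than all the slow mass. We therefore use a Morawetz functional in which the momentum is truncated at the Coulomb scale $r^{-1/2}$. It is bounded in $L^2$ and almost monotone, although the potential is rough and depends on time. This gives an estimate outside the hourglass $r^{3/2}=L^{3/2}+c|t-t_0|$, which plays the role of the channels of energy of Duyckaerts, Kenig and Merle \cite{DKM}. Bounded functions of the radial momentum are also used in \cite{LS}. Our construction of the radiation adapts the propagation estimates and the Deift-Simon argument of linear long range scattering (see \cite{DG}), and the weight used for ii) comes from \cite{LL}.

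Section \ref{fun} contains the reduction to one space variable and some preliminary facts. In Section \ref{rad} we extract the radiation. In Section \ref{tru} we introduce the truncated functional and prove the results above. The underlying identity is derived in the Appendix.

\begin{center}{\bf NOTATION}\end{center}
\begin{itemize}
\item $\|\cdot\|_s$ is the $L^s$ norm, $\|\cdot\|$ is the norm of $H^1(\RT)$, and $\Hr$ is the subspace of radial functions, which we identify with their profiles;
\item $(\cdot,\cdot)$ is the scalar product of $L^2(\R)$, and $P=-i\partial_r$;
\item $\zeta$ is a smooth nondecreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$;
\item $C,c$ are positive constants which may depend on $f$, $q$ and the $H^1$ bound of the solution.
\end{itemize}

\section{Functional setting}\label{fun}

We use the following standard facts (see \cite[Chapter 4]{C}). Under ({\bf f1}), problem \eqref{SM} is locally well posed in $H^1(\RT)$, solutions are unique in $L^\infty_tH^1$, and $\|\psi\|_2$ and $E(\psi)$ are conserved. If $\|\psi(t)\|\le A$ for all $t$, the Strichartz estimates give $a>0$ such that
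\begin{equation}\label{eq:short}
\|\psi(t+\tau)-e^{i\tau\Delta}\psi(t)\|\le C\tau^a,\qquad 0\le\tau\le1 .
\end{equation}
By the Gagliardo-Nirenberg inequality there is $\eps_0>0$ such that
\begin{equation}\label{eq:barrier}
E(v)\ge\tfrac14\|\n v\|_2^2,\quad \V(v)\ge\tfrac12\|\n v\|_2^2
\qquad\hbox{if }\|v\|_2\le2A,\ \|\n v\|_2\le\eps_0 .
\end{equation}
Finally, $\Hr$ embeds compactly in $L^s(\RT)$ for $2<s<6$.

Let $\psi$ be a radial solution with $\|\psi(t)\|\le A$. For $r\in\R$ set
\[
w=\sqrt{4\pi}\,r\,\psi(t,|r|),\qquad W=q\phi(t,|r|),\qquad Q(t,r)=\frac{q^2}{4\pi}\int_0^r|w|^2 .
\]
Then $\int_0^\infty|w|^2=\|\psi\|_2^2$, $\int_0^\infty|w_r|^2=\|\n\psi\|_2^2$ and $|w|\le C$. The potential $W$ is bounded and, by Newton's theorem,
\begin{equation}\label{eq:newton}
-W_r=\frac{Q}{r^2},\qquad 0\le Q\le\bar Q:=\frac{q^2A^2}{4\pi}\qquad(r>0).
\end{equation}

We say that $y\in C_tL^2(\R)$ is an \emph{exterior solution} in a region $\{r>r_0(t)\}$, $r_0\ge1/2$, if
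\begin{equation}\label{eq:ext}
iy_t+y_{rr}-Wy=N\ \hbox{ for }r>r_0(t),\qquad
\|y(t)\|_2+\|r^2N(t)\|_{L^2(r_0(t),\infty)}\le C .
\end{equation}
When no region is specified, $r_0=1/2$. Since $|\psi|\le C/r$, hypothesis ({\bf f1}) and \eqref{eq:newton} show that both $w$ and $w_r$ are exterior solutions. So is $U(t)\varphi$, where $\varphi\in L^2(\R)$ and $U(t)$ is the unitary propagator of $P^2+W(t)$ with $U(0)=I$.

By \eqref{eq:newton}, mollification in $r$ preserves \eqref{eq:ext}, with uniform constants, in a slightly smaller region. All differential inequalities below are proved for mollified solutions. We use only integrated consequences which are continuous in $L^2$, and these pass to the limit.

We need the classical Morawetz identity. If $b\in C^3([0,\infty))$ is bounded together with its derivatives and $b(0)=0$, then
\begin{multline}\label{eq:mor}
\frac d{dt}\int_0^\infty b\,\Im(\bar ww_r)
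=\int_0^\infty\Big(2b'|w_r|^2-\frac12b'''|w|^2+\frac{bQ}{r^2}|w|^2\Big)dr\\
-\int_\RT\Big(b'+\frac{2b}r\Big)H(|\psi|)\,dx .
\end{multline}

\begin{lemma}\label{le:comp}
Let $(v_n)_n$ be bounded in $C([0,1],H^1(\RT))$, with $\|v_n(\tau)-e^{i\tau\Delta}v_n(0)\|\le C\tau^a$ for some $a>0$ and
\[
\lim_{L\to\infty}\limsup_n\sup_\tau\|\n v_n(\tau)\|_{L^2(|x|>L)}=0 .
\]
If $v_n(0)\rightharpoonup v$ in $H^1$, then $\n v_n(0)\to\n v$ in $L^2$.
\end{lemma}

\begin{proof}
Let $y_n(\tau)=e^{i\tau\Delta}(v_n(0)-v)$. By local smoothing \cite{CS}, $(y_n)_n$ is bounded in $L^2((0,1),H^{3/2}_{loc})$, and $y_n(\tau)\to0$ in $L^2_{loc}$ for each $\tau$. Hence $\n y_n\to0$ in $L^2((0,1)\times\{|x|<L\})$ for each $L$. Moreover
\[
\|\n y_n(\tau)\|_{L^2(|x|>L)}\le\|\n v_n(\tau)\|_{L^2(|x|>L)}+\|\n e^{i\tau\Delta}v\|_{L^2(|x|>L)}+C\tau^a .
\]
The norm $\|\n y_n(\tau)\|_2$ does not depend on $\tau$. We average it over $(0,\tau_0)$ and let $n\to\infty$, $L\to\infty$, $\tau_0\to0$, in this order.
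\end{proof}

\section{The radiation}\label{rad}

Let $\psi$ be as in Theorem \ref{main}. We start with a propagation estimate.

\begin{lemma}\label{le:B}
Let $0<\delta\le1$, and let $\ell\ge2/\delta$ be an affine function on $[t_1,t_2]$. Suppose that either $j=0$ and $\dot\ell=\delta$, or $j=4$ and $\dot\ell=-6\delta$. Set
\[
B(t)=\zeta(r/\ell)\,\zeta(P/\delta+j)\,\zeta(r/\ell).
\]
If $y$ is an exterior solution in $\{r>\ell/2\}$, then
\[
(By,y)(t_1)\le(By,y)(t_2)+\frac{C}{\delta^2\min\ell}.
\]
\end{lemma}

\begin{proof}
In the variable $x=r/\ell$, and with $\hbar=1/(\delta\ell)\le1$, the operator $\frac\ell\delta(\partial_tB+i[P^2,B])$ is a semiclassical pseudodifferential operator of order one. Its principal symbol is
\[
2\zeta(x)\zeta'(x)\,\big(2\xi-x\dot\ell/\delta\big)\,\zeta(\xi+j).
\]
On its support $1\le x\le2$ and $\xi\ge1-j$, so it is nonnegative in both cases. By the sharp G\aa rding inequality \cite[Chapter 9]{Z} the operator is $\ge-C\hbar$, that is, $\partial_tB+i[P^2,B]\ge-C\ell^{-2}$.

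Let $\tilde W(t,r)=W(t,\max\{r,\ell/2\})$, so that $\Lip\tilde W\le C\ell^{-2}$. The convolution kernel $k$ of $\zeta(P/\delta+j)$ satisfies $\|rk\|_1\le C/\delta$. Hence $[W,B]=[\tilde W,B]$ has norm at most $C\delta^{-1}\ell^{-2}$. Finally $|(N,By)|\le C\ell^{-2}$. Thus $\frac d{dt}(By,y)\ge-C\delta^{-1}\ell^{-2}$, and we integrate.
\end{proof}

\begin{lemma}\label{le:J}
Let $J=r-2tP$ with $t\ge1$, and let $V$ be bounded and Lipschitz. Then
\[
\|(V(r)-V(2tP))\varphi\|_2\le C\Lip(V)\big(\|J\varphi\|_2+t^{1/2}\|\varphi\|_2\big).
\]
\end{lemma}

\begin{proof}
Conjugation by $e^{itP^2}$ turns $J$ into $r$ and $V(r)$ into $V(r+2tP)$. For smooth $V$, differentiating $V(sr+2tP)=e^{-isr^2/4t}V(2tP)e^{isr^2/4t}$ gives
\[
\partial_sV(sr+2tP)=V'(sr+2tP)\,r+itV''(sr+2tP).
\]
So the left hand side is at most $\|V'\|_\infty\|J\varphi\|_2+t\|V''\|_\infty\|\varphi\|_2$. In general we first mollify $V$ at scale $t^{1/2}$.
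\end{proof}

Set $S(t)=tP^2+\Theta(t,|P|)$. By \eqref{eq:newton}, $|\partial_k\Theta|\le Ck^{-2}\log t$. Hence $\|Je^{-iS}\varphi\|_2=O(\log t)$ when $\hat\varphi\in C_c^\infty(\R\setminus\{0\})$. Lemma \ref{le:J} and density give
\begin{equation}\label{eq:vel}
\big(g(r/2t)-g(P)\big)e^{-iS(t)}\varphi\to0\quad\hbox{in }L^2(\R)
\end{equation}
for all $\varphi\in L^2(\R)$ and all bounded Lipschitz $g$. In particular
\begin{equation}\label{eq:leave}
\|e^{-iS(t)}\varphi\|_{L^2(|r|<R(t))}\to0\quad\hbox{whenever }R(t)=o(t).
\end{equation}

\begin{lemma}\label{le:DS}
\begin{itemize}
\item[i)] For every $\varphi\in L^2(\R)$, $\Omega\varphi=\lim_{t\to\infty}U(t)^{-1}e^{-iS(t)}\varphi$ exists in $L^2$.
\item[ii)] Let $B$ be as in Lemma \ref{le:B}, with $j=0$ and $\ell=L+\delta(t-t_0)$, $t\ge t_0\ge1$. If $y$ is an exterior solution and $e^{iS(t_n)}y(t_n)\rightharpoonup0$ for some $t_n\to\infty$, then $B(t)y(t)\to0$ in $L^2$.
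\end{itemize}
\end{lemma}

\begin{proof}
Fix $B$ as in ii); here the constants may depend on $B$. By \eqref{eq:vel},
\begin{equation}\label{eq:BS}
Be^{-iS}\varphi=e^{-iS}\zeta(P/\delta)\varphi+o(1).
\end{equation}

\emph{Step 1.} Let $\tilde W$ be as in the proof of Lemma \ref{le:B}, let $\tilde U$ be the propagator of $P^2+\tilde W$ starting at $t_0$, and set $\tilde S=tP^2+\int_{t_0}^t\tilde W(\tau,2\tau P)\,d\tau$. We have $\Lip\tilde W\le Ct^{-2}$ and $[J,\tilde W]=2it\tilde W_r$. Hence, for Schwartz $\varphi$, both $\|J\tilde U\varphi\|_2$ and $\|Je^{-i\tilde S}\varphi\|_2$ are $O(\log t)$. By Lemma \ref{le:J}, the time derivatives of $e^{i\tilde S}\tilde U\varphi$ and $\tilde U^{-1}e^{-i\tilde S}\varphi$ are $O(t^{-3/2})$. So $e^{i\tilde S}\tilde U$ and its inverse converge strongly. Note that, on the range of $1_{P\ge\delta}$, the operator $\tilde S-S$ is independent of $t$ for large $t$.

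\emph{Step 2.} Let $y$ be an exterior solution in $\{r>\ell/2\}$. We claim that $U^{-1}By$ and $\tilde U^{-1}By$ converge in $L^2$. Let $\tilde y=U\varphi$ or $\tilde y=\tilde U\varphi$, with $\|\varphi\|_2=1$, and write $\beta(\cdot,\cdot)=(B\cdot,\cdot)\big|_{t_1}^{t_2}$. Lemma \ref{le:B}, applied to $y+\lambda\tilde y$ with $|\lambda|\le1$ and a suitable argument of $\lambda$, gives
\[
2|\lambda|\,|\beta(y,\tilde y)|\le\beta(y,y)+|\lambda|^2+C/t_1 .
\]
The same lemma shows that the bounded function $(By,y)$ has a limit, so $\beta(y,y)\to0$ as $t_2\ge t_1\to\infty$. Since $|\lambda|$ is arbitrary, $\beta(y,\tilde y)\to0$ uniformly in $\varphi$. This proves the claim.

\emph{Step 3.} Suppose that $\hat\varphi$ is supported in $[2\delta,\infty)$. By Step 1 and \eqref{eq:BS}, $e^{-iS}\varphi=B\tilde U\varphi_1+o(1)$ for some $\varphi_1$. By Step 2, $\Omega\varphi$ exists. Since $\delta$ is arbitrary and $W$ is even, i) follows by reflection and density.

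For ii), Steps 1 and 2 show that $e^{i\tilde S}By$ converges. The limit lies in the range of $1_{P\ge\delta}$, because $[\zeta(r/\ell),\zeta(P/\delta)]\to0$ in norm. Thus $By=e^{-iS}\varphi+o(1)$ for some $\varphi$, and by \eqref{eq:BS}
\[
\|\varphi\|_2^2=\lim_n\big(e^{iS(t_n)}y(t_n),\zeta(P/\delta)\varphi\big)=0.\qedhere
\]
\end{proof}

We now define the radiation. Let $w_+$ be a weak $H^1(\R)$ limit of $e^{iS(t_n)}w(t_n)$ along some $t_n\to\infty$. It is odd, so $w_+=\sqrt{4\pi}\,r\psi_+$ with $\psi_+\in\Hr$. We set
\[
u(t)=\psi(t)-e^{it\Delta-i\Theta(t,\sqrt{-\Delta})}\psi_+,\qquad z=\sqrt{4\pi}\,ru=w-e^{-iS}w_+ ,
\]
and
\[
z_0=w-U\Omega w_+,\qquad z_1=w_r-U\Omega w_+' .
\]
Then $z_0$ and $z_1$ are exterior solutions on $[0,\infty)$, and $z_0-z\to0$, $z_1-z_r\to0$ in $L^2$. In particular both satisfy the assumption of Lemma \ref{le:DS} ii).

\begin{lemma}\label{le:u}
\begin{itemize}
\item[i)] $\limsup_{t\to\infty}\|z(t)\|^2_{L^2(Kt^{2/3},\infty)}\le CK^{-3}$ for all $K\ge1$.
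\item[ii)] If $s_n\to\infty$ and $u(s_n)\rightharpoonup v$ in $H^1$, then $\n u(s_n)\to\n v$ in $L^2$.
\item[iii)] As $t\to\infty$,
\[
\|u\|_2^2\to M_0:=\|\psi(0)\|_2^2-\|\psi_+\|_2^2,\qquad E(u)\to E_0:=E(\psi(0))-\tfrac12\|\n\psi_+\|_2^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $y$ be $z_0$ or $z_1$, and $y_L=\zeta(r/L)y(t_0)$, where $\delta\le1$ and $\delta L\ge4$. Lemmas \ref{le:B} and \ref{le:DS} give
\begin{equation}\label{eq:out}
(\zeta(P/\delta)y_L,y_L)\le\frac C{\delta^2L}.
\end{equation}
Lemma \ref{le:B} also applies to $\bar y(t_0-t)$, $0\le t\le t_0$, with potential $W(t_0-t)$. Taking $j=0$, $\ell=L+\delta t$ and adding \eqref{eq:out}, we get
\begin{equation}\label{eq:fast}
\|1_{|P|\ge2\delta}\,y_L\|_2^2\le\frac C{\delta^2L}+\|y(0)\|^2_{L^2(\delta t_0,\infty)} .
\end{equation}
Take instead $j=4$, $\ell=L-6\delta t$ and $\delta=L/(12t_0)$. Since $\zeta(\xi)+\zeta(4-\xi)\ge1$, adding \eqref{eq:out} now gives
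\[
\|y_L\|_2^2\le Ct_0^2L^{-3}+\|y(0)\|^2_{L^2(L/2,\infty)} .
\]
With $y=z_0$ and $2L=Kt_0^{2/3}$, this proves i).

Integration by parts gives $\|1_{|P|\le2\delta}\,\zeta(r/L)z_r\|_2\le C(\delta+1/L)$. Combining this with \eqref{eq:fast} for $y=z_1$ and $\delta=L^{-1/4}$, we obtain, for large $L$,
\begin{equation}\label{eq:grad}
\limsup_{t\to\infty}\|\n u(t)\|^2_{L^2(|x|>L)}\le CL^{-1/2}.
\end{equation}
Since $|\partial_t\Theta|\le C$, $u$ satisfies an estimate like \eqref{eq:short}. So ii) follows from Lemma \ref{le:comp}.

By i), \eqref{eq:grad} and \eqref{eq:leave}, $u$ and $\psi-u$ are asymptotically orthogonal in $L^2$ and in $\dot H^1$. Moreover $\psi-u\rightharpoonup0$ in $\Hr$, hence $\psi-u\to0$ in $L^s$ for $2<s<6$. This gives iii).
\end{proof}

\section{The truncated Morawetz functional}\label{tru}

It remains to prove that $u$ loses no mass at infinity. Fix a smooth nondecreasing function $\theta$ on $[0,\infty)$, with $\theta(x)=x^2$ for $x\le1/2$ and $\theta(x)=1$ for $x\ge1$. Let $\chi(\sigma)=(1-\sigma)_+^4$ and $\Lambda=1+\bar Q^{1/2}$. Given $R\ge2$ and a Lipschitz function $\ell(t)\ge32R$, define for $X,h>0$
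\[
\omega(t,X)=\zeta(X/R)\,\theta(X/\ell),\qquad
\kappa(t,X,h)=\omega(t,X)\chi(\sigma),\qquad\sigma=\frac{\Lambda h}{\sqrt X},
\]
and $\tilde\omega(t,r)=1_{r>R/2}\min\{1,r^2/\ell^2\}$. For a function $y$ of $r$, write $y_\pm=y(X\pm h/2)$. Double integrals are taken over $X,h>0$. Our functional is
\[
G(t)=\iint\frac\kappa h\,\Im(\bar y_-y_+).
\]
For $r\ge\ell$ it acts like a multiple of $r^{1/2}P$ when $|P|\ll r^{-1/2}$, and like a multiple of the sign of $P$ when $|P|\gg r^{-1/2}$. We also set
\[
\D=\iint\omega_X\chi(\sigma)\frac{|y_+-y_-|^2}{h^2},\quad
Z=\iint\frac\kappa{X^2}|y_-|^2,\quad
Z_Q=\iint\frac\kappa{X^2}Q_-|y_-|^2 .
\]
Integrating in $h$ with $r=X-h/2$ fixed, and using that $\omega$ is nondecreasing in $X$, we find
\begin{equation}\label{eq:Z}
c\int\frac{\omega|y|^2}{r^{3/2}}\le Z\le C\ell^{-3/2},\qquad Z_Q\ge c\int\frac{\omega Q|y|^2}{r^{3/2}} .
\end{equation}
The next lemma is proved in the Appendix.

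\begin{lemma}\label{le:key}
If $y$ is an exterior solution, then $|G|\le C\|\tilde\omega y\|_2$ and
\[
\dot G\ge\frac12\D+\frac18Z_Q-C\ell\dot\ell^2Z-C\ell^{-2},
\]
with $C$ independent of $R$ and $\ell$.
\end{lemma}

We first apply it when some charge stays near the origin.

\begin{lemma}\label{le:hour}
Suppose that $Q(t,R/2)\ge\mu>0$ on $[t_-,t_+]$. There exist $c_\mu,C_\mu>0$, independent of the interval, with the following property. Let $t_0\in[t_-,t_+]$, $L\ge32R$ and $\ell=(L^{3/2}+c_\mu|t-t_0|)^{2/3}$. Then every exterior solution satisfies
\[
\|y(t_0)\|^2_{L^2(L,\infty)}+\int_{t_-}^{t_+}Z\,dt
\le C_\mu\Big(\|\tilde\omega y(t_-)\|_2+\|\tilde\omega y(t_+)\|_2+L^{-1/2}\Big).
\]
\end{lemma}

\begin{proof}
We have $Z_Q\ge\mu Z$, $\ell\dot\ell^2=\frac49c_\mu^2$ and $\int_\R\ell^{-2}dt=6c_\mu^{-1}L^{-1/2}$. If $c_\mu\le1$ is small enough, Lemma \ref{le:key} shows that $\int_{t_-}^{t_+}(\D+Z)\,dt$ is bounded by the right hand side of the statement.

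Let $m(t)=\int\zeta(8r/\ell)|y|^2$. Then $m(t_0)\ge\|y(t_0)\|^2_{L^2(L,\infty)}$ and $m(t_-)\le C\|\tilde\omega y(t_-)\|_2$. So it suffices to prove
\begin{equation}\label{eq:flux}
|\dot m|\le C(\D+Z+\ell^{-2}).
\end{equation}
Let $\eta=(\partial_r\zeta(8r/\ell))^{1/2}$. It is supported in $[\ell/8,\ell/4]$, where $\omega\ge c$ and $\omega_X\ge c/\ell$. Moreover $\eta^2\le C/\ell$ and $\Lip\eta\le C\ell^{-3/2}$, because $\sqrt{\zeta'}$ is Lipschitz. From \eqref{eq:ext} and $|\dot\ell|\le\ell^{-1/2}$,
\[
|\dot m|\le2|(P\eta y,\eta y)|+C\ell^{-1/2}\|\eta y\|_2^2+C\ell^{-2}.
\]
By \eqref{eq:Z}, $\ell^{-1/2}\|\eta y\|_2^2\le CZ$. Let $h_0=\sqrt\ell/(8\Lambda)$. For all $k\in\R$,
\[
|k|\le C\Big(\frac1{h_0}+\int_0^{h_0}|e^{ihk}-1|^2\frac{dh}{h^2}\Big).
\]
By Plancherel's theorem, therefore,
\[
|(P\eta y,\eta y)|\le CZ+C\int_0^{h_0}\!\!\int|(\eta y)_+-(\eta y)_-|^2\,dX\,\frac{dh}{h^2}.
\]
Here
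\[
|(\eta y)_+-(\eta y)_-|^2\le3\eta(X)^2|y_+-y_-|^2+Ch^2\ell^{-3}(|y_+|^2+|y_-|^2),
\]
and $\eta(X)^2\le C\omega_X\chi(\sigma)$ for $h\le h_0$. So the last integral is at most $C(\D+\ell^{-5/2})$, which proves \eqref{eq:flux}.
\end{proof}

When no charge stays near the origin, we use the self repulsion of the wave.

\begin{lemma}\label{le:empty}
If $\|\n u(t)\|_2\to0$, then $M_0=0$.
\end{lemma}

\begin{proof}
In this case $\psi(t)\to0$ in $L^s$ for $2<s<6$. Apply \eqref{eq:mor} with $b'=(1+r)^{-3/2}$, and let $Y=\int_0^\infty b'|w_r|^2$. Since $w(0)=0$, Hardy's inequality gives $\int_0^\infty(1+r)^{-7/2}|w|^2\le\frac{16}{25}Y$. Hence
\[
2Y-\frac12\int_0^\infty b'''|w|^2\ge\frac45Y .
\]
The Cauchy-Schwarz inequality gives $|w(r)|^2\le C(1+r)^{5/2}Y$. As $b'+2b/r\le C/(1+r)$, the part of the nonlinear term coming from $|x|>\rho\ge1$ is at most
\[
C\int_\rho^\infty r^{-3}|w|^4\le C\rho^{-1/2}Y .
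\]
Since $\|\psi\|^2_{L^6(|x|<\rho)}\le C_\rho Y$, H\"older's inequality bounds the other part by
\[
C_\rho Y\big(\|\psi\|_3^2+\|\psi\|_{3(p-1)/2}^{p-1}\big)=o(1)Y .
\]
Choosing $\rho$ large, we see that the right hand side of \eqref{eq:mor} is at least $\int_0^\infty bQr^{-2}|w|^2$ for large $t$. This quantity is therefore integrable in time. For any $\ell\ge1$ it is at least $c\,\ell^{-2}Q(t,\ell)^2$. Thus
\begin{equation}\label{eq:half}
\int_1^\infty Q(t,K\sqrt t)^2\,\frac{dt}t<\infty\qquad\hbox{for every }K\ge1 .
\end{equation}

Suppose that $M_0>0$. By Lemma \ref{le:u} and \eqref{eq:leave}, there are $K_1,c_1>0$ with $Q(t,K_1t^{2/3})\ge c_1$ for large $t$. We apply Lemma \ref{le:key} with $y=w$, $R=2$ and $\ell=K\sqrt t$. By \eqref{eq:Z}, for large $t$ we have $\ell\dot\ell^2Z\le C_Kt^{-5/4}$ and
\[
Z_Q\ge c\int_\ell^{K_1t^{2/3}}\frac{QQ_r}{r^{3/2}}\,dr\ge\frac{c_2}t\Big(c_1^2-Q(t,K\sqrt t)^2\Big),
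\]
where $c_2>0$ does not depend on $K$. Since $G$ is bounded, integrating up to time $T$ and using \eqref{eq:half} we obtain
\[
c_2c_1^2\log T\le C_K+CK^{-2}\log T .
\]
If $K$ is large, this fails as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\liminf_{t\to\infty}\|\n u(t)\|_2=0$. Then $E_0=0$. By \eqref{eq:barrier}, the continuous function $\|\n u(t)\|_2$ cannot equal $\eps_0$ for large $t$. So it is eventually smaller than $\eps_0$ and, by \eqref{eq:barrier} again, it tends to $0$. Lemma \ref{le:empty} gives the conclusion with $\K=\{0\}$.

Suppose now that $\liminf_{t\to\infty}\|\n u(t)\|_2>0$. Then there are $R\ge2$ and $\mu,T>0$ such that $Q(t,R/2)\ge\mu$ for $t\ge T$. Indeed, otherwise $\psi(s_n)\rightharpoonup0$ along some $s_n\to\infty$. Then $u(s_n)\rightharpoonup0$, and $\n u(s_n)\to0$ by Lemma \ref{le:u} ii).

We apply Lemma \ref{le:hour} with $y=z_0$ and $t_-=T$, keeping $t_0$ and $L$ fixed. Letting $t_+\to\infty$ we get $\int_T^\infty Z\,dt<\infty$. By \eqref{eq:Z}, for every $K$,
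\[
\int_T^\infty\Big(\int_0^{Kt^{2/3}}\omega|z_0|^2\,dr\Big)\frac{dt}t<\infty .
\]
Since $\tilde\omega^2\le C\omega+CR^4\ell^{-4}$, this and Lemma \ref{le:u} i) imply $\liminf_{t\to\infty}\|\tilde\omega z_0(t)\|_2=0$. Hence
\[
\|z_0(t_0)\|^2_{L^2(L,\infty)}\le C_\mu\big(\|\tilde\omega z_0(T)\|_2+L^{-1/2}\big).
\]
As $t_0\to\infty$ we have $\ell(T)\to\infty$, so $\|\tilde\omega z_0(T)\|_2\to0$. Therefore
\[
\limsup_{t\to\infty}\|u(t)\|^2_{L^2(|x|>L)}\le C_\mu L^{-1/2}.
\]

Together with Lemma \ref{le:u} ii), this shows that every sequence $u(s_n)$, $s_n\to\infty$, has a subsequence converging in $H^1$. The set $\K$ of the limits is compact and $\operatorname{dist}_{H^1}(u(t),\K)\to0$. Mass and energy on $\K$ are given by Lemma \ref{le:u} iii).

Finally let $u(s_n)\to v$. On bounded time intervals, $\psi(s_n+\cdot)$ is bounded in $L^\infty_tH^1_r\cap W^{1,\infty}_tH^{-1}$. Along a subsequence it converges in $C_{loc}(\R,L^s)$, $2<s<6$, to a solution defined on $\R$ with datum $v$. The value of this solution at time $\tau$ is the weak limit of $u(s_n+\tau)$, so it belongs to $\K$. Thus $\K$ is invariant and $\K\subset\A$.
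\end{proof}

For the remaining results we note that the solution $\psi$ issuing from a bound state satisfies
\begin{equation}\label{eq:virial}
\lim_{T\to\infty}\frac1T\int_0^T\V(\psi(t))\,dt=0 .
\end{equation}
Indeed, take $b=\rho b_1(r/\rho)$ in \eqref{eq:mor}, with $b_1$ smooth, equal to $x$ on $[0,1]$ and eventually constant. The time average of the left hand side tends to $0$. As $\rho\to\infty$, the right hand side converges to $2\V(\psi)$ uniformly on the orbit, by compactness.

\begin{proof}[Proof of Theorem \ref{global}]
By ({\bf f1-2}), $H(s)\le C\min\{s^2,s^3,s^4\}$. Hence $F(s)=s^2\int_0^sH(\tau)\tau^{-3}d\tau\le Cs^3$, and
\begin{equation}\label{eq:coer}
E(v)\ge\tfrac12\|\n v\|_2^2-C\|\n v\|_2^{3/2}\|v\|_2^{3/2}.
\end{equation}
So all solutions are global and bounded.

We begin with ii); in this paragraph $C$ depends only on $f$. Let $\psi$ issue from a bound state of mass $M>0$, and let $\langle\cdot\rangle$ denote the upper limit of time averages. By \eqref{eq:virial},
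\begin{equation}\label{eq:kin}
\langle\|\n\psi\|_2^2\rangle\le CM .
\end{equation}
Take $b=\rho^2b_2(r/\rho)$ in \eqref{eq:mor}, with $b_2$ smooth, nondecreasing, equal to $x^2$ on $[0,1]$ and eventually constant. Then $|b'''|\le C/\rho$ and $0\le b'+2b/r\le Cr$. The Coulomb term is at least $\frac{q^2}{8\pi}(\int_0^\rho|w|^2)^2$. Splitting at $r=\sqrt M$ and using $\|w\|_\infty^2\le2\sqrt M\|\n\psi\|_2$, we have
\[
\int_\RT\Big(b'+\frac{2b}r\Big)H(|\psi|)\le CM^{3/2}+C\int_{\sqrt M}^\infty\frac{|w|^4}r\le CM^{3/2}+CM\|\n\psi\|_2 .
\]
We average in time, use \eqref{eq:kin}, and let $\rho\to\infty$. This gives $q^2M^2\le CM^{3/2}$, which is ii).

We turn to i). By ii) and \eqref{eq:kin}, every orbit in $\A$ meets a fixed ball of $H^1$. So $E$ is bounded on $\A$, and $\A$ is bounded by \eqref{eq:coer}. All our constants are therefore uniform on $\A$.

For a bound state, $w$ and $w_r$ are exterior solutions on $\R$. By compactness, their $L^2$ norms on $(\ell(t),\infty)$ tend to $0$ whenever $\ell(t)\to\infty$. The proof of \eqref{eq:fast} then applies to $y=w_r$, with the initial time sent to $-\infty$. As in \eqref{eq:grad}, we get $\|\n v\|^2_{L^2(|x|>L)}\le CL^{-1/2}$ for all $v\in\A$. By Lemma \ref{le:comp}, weakly convergent sequences in $\A$ have strongly convergent gradients.

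Next, $\|\n v\|_2\ge c$ on $\A\setminus\{0\}$. Otherwise there is a nonzero bound state with $\|\n v\|_2<\eps_0$ and $E(v)<\eps_0^2/4$. By \eqref{eq:barrier}, its orbit stays in $\{\|\n\psi\|_2<\eps_0\}$. Then $\V$ has a positive lower bound on the compact closure of the orbit, contrary to \eqref{eq:virial}.

Thus $0$ is isolated in $\A$, and no sequence in $\A\setminus\{0\}$ converges weakly to $0$. So there are $R,\mu$ such that $Q(R/2)\ge\mu$ on $\A\setminus\{0\}$. Lemma \ref{le:hour}, with $y=w$ and $t_\pm\to\pm\infty$, gives $\|v\|^2_{L^2(|x|>L)}\le CL^{-1/2}$ on $\A$. Hence $\A$ is relatively compact. Its closure is invariant by continuous dependence, so it is contained in $\A$. This proves i).

For iii), we test $-\Delta\phi_v=q|v|^2$ with $|v|$, as in \cite{Ru}, and get
\[
q\|v\|_3^3\le\|\n v\|_2D(v)^{1/2}\le\|\n v\|_2^2+\tfrac14D(v).
\]
Under the assumption on $q$ this yields $\V(v)\ge c\|\n v\|_2^2$, and \eqref{eq:virial} excludes nonzero bound states.
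\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $\gamma$ is nonincreasing by \cite[Theorem 1.2]{BJL}; the case $q^2=4\pi$ treated there gives all $q$ by scaling. Let $M=\|\psi(0)\|_2^2$. Since $E(\psi(t))<\gamma(M)$, $\V(\psi(t))$ never vanishes, so it stays positive. Moreover $E-\frac2{3(p-1)}\V$ is a positive combination of $\|\n\psi\|_2^2$ and $D(\psi)$. Hence $\psi$ is global and bounded.

Suppose that $M_0>0$. By \eqref{eq:virial} and compactness, $\V(v)=0$ for some $v\in\K$. Then $\gamma(M)\le\gamma(M_0)\le E(v)\le E(\psi(0))$, a contradiction.
\end{proof}

\appendix
\section{A two point Morawetz identity}

Here we prove Lemma \ref{le:key}. On the support of $\kappa$ we have $X\ge R$ and $h\le\sqrt X$, so $X/2\le X\pm h/2\le2X$. Moreover
\begin{equation}\label{eq:kappa}
|\partial_X^n\kappa|\le CX^{-n}\tilde\omega(X),\qquad 0\le n\le3 .
\end{equation}

\emph{Boundedness.} We have $G=(\mathcal Gy,y)$, where $\mathcal G$ is the symmetric operator
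\[
\mathcal Gy(r)=\frac1{2i}\,\mathrm{p.v.}\!\int\kappa\Big(\frac{r+s}2,|s-r|\Big)\frac{y(s)}{s-r}\,ds .
\]
If we replace $(r+s)/2$ by $r$, we obtain $\omega(r)$ times an average of truncated Hilbert transforms of $y$. By \eqref{eq:kappa}, the replacement changes the kernel by at most $Cr^{-1}\tilde\omega(r)1_{|s-r|\le C\sqrt r}$. So $|\mathcal Gy|$ is bounded by $C\tilde\omega$ times the sum of the maximal Hilbert transform and the Hardy-Littlewood maximal function of $y$. Both are bounded in $L^2$. Hence
\[
|G|\le C\|\tilde\omega y\|_2,\qquad|(\mathcal Gy,N)|\le C\|\tilde\omega N\|_2\le C\ell^{-2}.
\]
Thus the source $N$ contributes $O(\ell^{-2})$ to $\dot G$, and we omit it in what follows.

\emph{The identity.} Let $\Gamma=\bar y_-y_+$, $\varrho=|y|^2$ and $d=|y_+-y_-|^2$. From \eqref{eq:ext},
\[
i\partial_t\Gamma=-2\partial_X\partial_h\Gamma+(W_+-W_-)\Gamma .
\]
Since $2\Re\Gamma=\varrho_++\varrho_--d$, it follows that
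\[
\partial_t\Im\Gamma=-\partial_X\partial_hd+\frac12\partial_X^2(\varrho_+-\varrho_-)+\frac12(W_--W_+)(\varrho_++\varrho_--d).
\]
We multiply by $\kappa/h$ and integrate by parts. There is no boundary term at $h=0$, because $d=O(h^2)$. Setting $\mathcal F=(W_--W_+)/h$, we obtain
\begin{multline}\label{eq:id}
\dot G=-\iint\partial_h\Big(\frac{\kappa_X}h\Big)d
+\frac12\iint\kappa\mathcal F\,(\varrho_++\varrho_--d)\\
+\frac12\iint\frac{\kappa_{XX}}h(\varrho_+-\varrho_-)
+\iint\frac{\kappa_t}h\Im\Gamma .
\end{multline}

\emph{The first two terms.} Since $\kappa_X/h=\omega_X\chi/h-\frac12\Lambda X^{-3/2}\omega\chi'$, and since $\chi'\le0$ and $\chi''\ge12\chi$,
\[
-\partial_h\Big(\frac{\kappa_X}h\Big)=\omega_X\frac{\chi-\sigma\chi'}{h^2}+\frac{\Lambda^2}{2X^2}\,\omega\chi''
\ge\frac{\omega_X\chi}{h^2}+\frac{6\Lambda^2}{X^2}\,\kappa .
\]
By \eqref{eq:newton} and the monotonicity of $Q$ in $r$,
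\[
\frac{Q_-}{4X^2}\le\mathcal F\le\frac{4\bar Q}{X^2}.
\]
As $\Lambda^2\ge\bar Q$, the negative part $-\frac12\kappa\mathcal Fd$ is absorbed by $6\Lambda^2X^{-2}\kappa d$. So the sum of the first two terms of \eqref{eq:id} is at least $\D+\frac18Z_Q$.

\emph{The third term} equals
\[
\frac12\int\varrho(r)\int_0^\infty\frac{\kappa_{XX}(r-h/2,h)-\kappa_{XX}(r+h/2,h)}h\,dh\,dr ,
\]
where only $h\le C\sqrt r$ contributes. By \eqref{eq:kappa}, its modulus is at most $C\int\tilde\omega\,r^{-5/2}\varrho\le C\ell^{-2}$.

\emph{The last term.} Let $\omega_1=\zeta(X/R)\,\partial_X\big(\theta(X/\ell)\big)$. It is supported in $X\le\ell$, and
\[
|\omega_t|\le|\dot\ell|\,\omega_1,\qquad0\le\omega_1\le\omega_X,\qquad\omega_1\le C\ell X^{-2}\omega .
\]
Since $|\Im\Gamma|\le|y_-|\sqrt d$, the modulus of the last term is at most
\[
\frac12\iint\omega_1\chi\frac d{h^2}+\frac12\dot\ell^2\iint\omega_1\chi\varrho_-\le\frac12\D+C\ell\dot\ell^2Z .
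\]
Inserting these bounds in \eqref{eq:id} proves Lemma \ref{le:key}.\qed

\end{document}
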